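\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcR}{\mathcal{R}}
\newcommand{\sfF}{\mathsf{F}}
\newtheorem{thm}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\title{\bf A Stable Boundary Value Correction of Arbitrary Order
for Hyperbolic Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a boundary value correction that preserves Green's formula
exactly. It applies to every skew-symmetric tensor product scheme with
diagonal mass matrix on a Cartesian grid, including mass lumped spectral
elements, discontinuous Galerkin methods, and centered differences. The nodes
outside the domain are discarded and an explicit correction is added in a
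boundary layer. For every order, dimension, and Lipschitz domain, the resulting
scheme has a positive diagonal mass matrix and is energy stable for symmetric
hyperbolic systems. The classical Runge--Kutta method can be run at any Courant
number below the limit of the uncut scheme, however the boundary cuts the grid.
For the compressible Euler equations with slip walls we obtain schemes that
conserve mass, energy, and entropy and converge to smooth solutions with
arbitrarily high order. We also find the exact limit of such corrections. On a
curved domain, centered differences of order $m$ have energy stable closures of
width $O(h)$ that are exact for polynomials of degree $q$ if and only if
$2q<m$. Wider layers, still of vanishing volume, give every order of convergence
below $m$.
\end{abstract}

\section{Introduction}

We study high order discretizations of hyperbolic systems on a curved domain
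embedded in a Cartesian grid. For elliptic problems such a domain can be treated
by boundary value correction: one computes on a simpler domain and extrapolates
the discrete solution to the true boundary, where the boundary condition is
imposed. The idea is due to Bramble, Dupont, and Thom\'ee \cite{BDT}. Burman,
Hansbo, and Larson \cite{BHL} combined it with cut finite elements and obtained
optimal accuracy of any order from a piecewise linear boundary. See also the
shifted boundary method \cite{MS} and the recent paper \cite{BHL26}. In
\cite{BDT,BHL} the extrapolation is a small perturbation that is absorbed by
coercivity.

A hyperbolic problem has no coercivity. Its energy estimate rests on an exact
cancellation in Green's formula, which extrapolation destroys. The stability of
extrapolation closures, such as the inverse Lax--Wendroff procedure \cite{TS}
and the shifted boundary correction, has mostly been studied for one dimensional
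model problems, where restrictions on the shift already appear \cite{Ci}.
Provably stable Galerkin methods are obtained by integrating over the cut cells
and stabilizing or merging them. We refer to \cite{SK} for high order continuous
elements, where the mass matrix is not diagonal, to \cite{BHL22} for lumped
linear elements, and to \cite{TWC} for discontinuous elements.

For a general nodal scheme one needs difference operators with a discrete
Green's formula, known as summation by parts operators. Kreiss and Scherer
\cite{KS} constructed them on an interval, and tensor products cover boxes and
mapped boxes. On a single element of any shape their existence reduces to that
of a positive quadrature rule \cite{HDZ}, but the operators are then dense. The
work closest to ours is that of Hicken, Yan, and Kaur \cite{HYK}, who assemble
sparse operators on point clouds from cell contributions. There positivity of
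the mass matrix is sought numerically by solving linear inequalities, and the
interior stencil is not prescribed. To our knowledge it has remained open
whether a given high order Cartesian scheme can be closed at a curved boundary
with a Green's formula, a positive diagonal mass matrix, and bounds independent
of the cut.

Here we give such a closure by an explicit formula. The nodes near the boundary
are grouped into macro elements of diameter about $Mh$, as in cell merging
\cite{JL}. Their weights are corrected by least squares, as in \cite{Hu}, and a
polynomial fitted on each macro element supplies the values on the exact
boundary. The main step is to show that the symmetric part of the consistency
defect is a sum of fluxes between neighboring macro elements. The defect can
then be removed by a local skew-symmetric term, whose relative size is
$O(M^{-1/2})$.

Theorem \ref{thm:green} establishes these properties on every Lipschitz domain.
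From it we deduce energy stability and error estimates for symmetric hyperbolic
systems (Theorem \ref{thm:linear}), stability of explicit time stepping at every
Courant number below the von Neumann limit of the uncut scheme (Theorem
\ref{thm:rk}), and entropy conservation and high order convergence for the Euler
equations (Theorem \ref{thm:euler}). For centered differences of order $m$ our
closure is exact for polynomials of any degree $q<m/2$. On an interval one can
reach $q=m/2$ with a diagonal mass matrix, and more with a nondiagonal one
\cite{KS,LLN}. Theorem \ref{thm:barrier} shows that on a curved domain $q=m/2$
is impossible for every local mass matrix. The paper is theoretical, and we have
not tried to optimize $M$.

Section 2 contains the model problems and the method, Section 3 the stability
and error analysis, and Section 4 the order barrier. Some one dimensional
identities are checked in the Appendix.

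\section{Model Problems and Method}

\subsection{The Domain}

Let $\Omega\subset\IR^d$ be a bounded Lipschitz domain with boundary $\Gamma$
and exterior unit normal $n$. We use the following standard facts about a ball
of small radius $H$ centered on $\Gamma$. It contains a ball of radius
$\gtrsim H$ that lies in $\Omega$. Its intersection with $\Gamma$ has area
$\lesssim H^{d-1}$. Its points within distance $\delta\le H$ of $\Gamma$ have
volume $\lesssim\delta H^{d-1}$.

A function on $\overline\Omega$ is called smooth if it has a $C^\infty$
extension, and $\mcP_q$ denotes the polynomials of total degree at most $q$.
The constants hidden in $\lesssim$ never depend on the mesh size $h$ or on the
position of the grid. They are also independent of the parameter $M$ below,
unless $M$ is said to be fixed.

\subsection{The Model Problems}

The first problem is the symmetric hyperbolic system
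\begin{alignat}{2}
\partial_tu+\sum_{k=1}^dA_k\partial_ku&=f\qquad&&\text{in }\Omega,
\label{eq:pde}\\
(B-A_n)u&=g\qquad&&\text{on }\Gamma.\label{eq:bc}
\end{alignat}
The $A_k$ are constant symmetric matrices, not all zero, $A_n=\sum_kn_kA_k$, and
$B$ is a bounded matrix field with $B+B^T\ge0$. This is Friedrichs' form of a
dissipative boundary condition. It covers advection, acoustics, elastic waves,
and Maxwell's equations with the usual reflecting or absorbing conditions.

The second problem is the Euler system of an ideal gas with a slip wall,
\begin{equation}\label{eq:euler}
\partial_tu+\sum_k\partial_k\sfF_k=0\quad\text{in }\Omega,
\qquad V\cdot n=0\quad\text{on }\Gamma.
\end{equation}
Here $u=(\varrho,\varrho V,E)$, the pressure is
$P=(\gamma-1)(E-\varrho|V|^2/2)$ with $\gamma>1$, and
$\sfF_k=(\varrho V_k,\varrho V_kV+Pe_k,(E+P)V_k)$. We recall the entropy
structure, see \cite{Ta87,Ch}. The entropy
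$\eta=-\varrho\log(P\varrho^{-\gamma})/(\gamma-1)$ is strictly convex. The map
$u\mapsto z=\eta'(u)$ is a diffeomorphism from the states with $\varrho,P>0$
onto an open half space, and the momentum component of $z$ is $\varrho V/P$. We
regard all quantities as functions of $z$. Then $u'(z)$ is symmetric and
$\sfF_k=\nabla_z\Psi_k$ with $\Psi_k=\varrho V_k$. Tadmor's flux
$\sfF^\#_k(z,z')=\int_0^1\sfF_k(z+\theta(z'-z))\,d\theta$ is smooth and
symmetric, and together with the wall flux $\sfF^*(z)=(0,Pn,0)$ it satisfies
\begin{equation}\label{eq:tadmor}
(z-z')\cdot\sfF_k^\#(z,z')=\Psi_k(z)-\Psi_k(z'),\qquad
z\cdot\sfF^*(z)=\sum_kn_k\Psi_k(z).
\end{equation}

\subsection{The Mesh, Background Schemes, and Macro Elements}

\begin{itemize}
\item We start from a periodic scheme on the real line. Each cell $[c,c+1]$,
$c\in\mathbb Z$, carries finitely many nodes $c+t_\nu$, $0\le t_\nu\le1$, with
weights $\omega_\nu>0$ of sum one. The cell, position, and weight of the node
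$i=(c,\nu)$ are denoted by $c_i$, $t_i$, and $\omega_i$. Let $(s_{ij})$ be a
skew-symmetric banded matrix, invariant under shifts of the cells, such that for
some $m\ge1$
\begin{equation}\label{eq:order}
\sum_js_{ij}u(t_j)=\omega_iu'(t_i),\qquad u\in\mcP_m.
\end{equation}
Nothing more is assumed about the background scheme.

\item The discrete energy flux through the origin is the symmetric form
\begin{equation}
\phi(u,v)=\sum_{c_i<0\le c_j}s_{ij}\big(u(t_i)v(t_j)+u(t_j)v(t_i)\big).
\end{equation}
Since $f\mapsto\int_0^1f(\cdot+t)\,dt$ is a bijection on each $\mcP_l$, there is
a unique linear functional $\Lambda$ on the polynomials with
\begin{equation}\label{eq:Lambda}
\int_0^1\Lambda\big(f(\cdot+t)\big)\,dt=\sum_\nu\omega_\nu f(t_\nu).
\end{equation}
We show in the Appendix that
\begin{equation}\label{eq:fluxorder}
\phi(u,v)=\Lambda(uv)\qquad\text{if }\deg u+\deg v<m.
\end{equation}
A degree $q\le m$ is called \emph{admissible} if $\phi(u,v)=\Lambda(uv)$ for all
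$u,v\in\mcP_q$. Thus every $q<m/2$ is admissible. Finite element schemes have
larger admissible degrees, see Table \ref{table}.

\item In $\IR^d$ we take the tensor product with mesh size $h$ and arbitrary
origin. The node $i=(i_1,\dots,i_d)$ has position
$x_i=h(t_{i_1},\dots,t_{i_d})$, and
\begin{equation}
w_i^0=h^d\prod_l\omega_{i_l},\qquad
S^{0,k}_{ij}=h^{d-1}s_{i_kj_k}\prod_{l\ne k}\omega_{i_l}\delta_{i_lj_l}.
\end{equation}
We write $i\in G$, for a union of cells $G$, if the cell of $i$ belongs to $G$.

\item Fix $C_0\ge0$. The set $X$ of active nodes is any set of nodes in
$\overline\Omega$ that contains all nodes of $\Omega$ farther than $C_0h$ from
$\Gamma$. For instance, all cut cells may be discarded. The discrete space is
$V_h=\IR^X$. Continuous functions are identified with their nodal values
$u_i=u(x_i)$, and scalar operators act componentwise on vectors.

\item Let $H=Mh$, where $M$ is an integer, and group the cells into half open
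cubes $Q$ of side $H$. We assume throughout that $M\ge M_0$ and
$H\le H_0\le1$, with $M_0$ sufficiently large and $H_0$ sufficiently small. Let
$3Q$ be the closed concentric cube of side $3H$. We call $Q$ an interior cube if
$3Q\subset\Omega$, a boundary cube if $3Q$ meets $\Gamma$, and an exterior cube
otherwise.

Attach each boundary cube to a nearest interior cube, which lies at distance
$\lesssim H$. An interior cube with at least one attached cube is a \emph{root},
and its union with the attached cubes is a \emph{macro element}. The other
interior cubes are \emph{free}. Macro elements are denoted by $a,b$. We let
$X_a$ be the active nodes of $a$ and put $\Gamma_a=\Gamma\cap a$, so that the
$\Gamma_a$ partition $\Gamma$. There are $\lesssim H^{1-d}$ macro elements, each
touching a bounded number of others. Let $B_a$ be a ball of radius
$\lesssim H$ that contains $3Q$ for every cube $Q$ of $a$ and of the macro
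elements touching $a$.
\end{itemize}

\subsection{Weights and Extensions}

Fix a degree $q\ge0$, admissible or not. Let $\kappa$ be the polynomial of
degree at most $2q$ on $[-1,1]$, extended by zero, with $\int\kappa f=\Lambda f$
for $f\in\mcP_{2q}$. Put $\kappa_h(x)=h^{-d}\prod_l\kappa(x_l/h)$. For a union of
cells $G$ and a face $F$ of a cube define
\begin{equation}
\psi_G(x)=\int_G\kappa_h(x-y)\,dy,\qquad
\theta_F(x)=\int_F\kappa_h(x-y)\,dS(y).
\end{equation}
Let $F^-$ and $F^+$ be the lower and upper faces of $Q$ in direction $k$. Since
$\Lambda1=1$,
\begin{equation}\label{eq:psi}
\sum_Q\psi_Q=1,\qquad\partial_k\psi_Q=\theta_{F^-}-\theta_{F^+}.
\end{equation}
Applying (\ref{eq:Lambda}) in each variable gives, for bounded $G$,
\begin{equation}\label{eq:cell}
\int_{\IR^d}\psi_Gf=\sum_{i\in G}w_i^0f_i,\qquad f\in\mcP_{2q}.
\end{equation}

On free cubes we keep $w_i=w_i^0$. On a macro element we set
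$w_i=w_i^0(1+\pi_a(x_i))$, where $\pi_a\in\mcP_{2q}$ is determined by
\begin{equation}\label{eq:weights}
\sum_{i\in X_a}w_if_i=\int_\Omega\psi_af,\qquad f\in\mcP_{2q}.
\end{equation}
We prove in Section \ref{sec:norm} that these weights exist and are positive.
Let $\Pi_av\in\mcP_q$ be the least squares fit to $v$ on $X_a$ with weights
$w_i$. The extension of $v\in V_h$ to the exact boundary is
\begin{equation}
Tv=\Pi_av\qquad\text{on }\Gamma_a.
\end{equation}
It takes the place of the Taylor polynomial in \cite{BDT,BHL}.

\subsection{The Method}

\paragraph{Derivation.}
Fix a direction $k$ and write
\begin{equation}
(u,v)_h=\sum_{i\in X}w_iu_iv_i,\qquad
s_k^0(u,v)=\sum_{i,j\in X}v_iS^{0,k}_{ij}u_j.
\end{equation}
We want to express $(\partial_ku,v)_h$ as a skew-symmetric form plus
$\frac12(n_kTu,Tv)_\Gamma$. For $u\in\mcP_q$ the truncated form $s_k^0$ leaves,
on the macro element $a$, the defect
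\begin{equation}\label{eq:defect}
r_a(u;v)=\sum_{i\in X_a}v_i\Big(w_i\partial_ku(x_i)
-\sum_{j\in X}S^{0,k}_{ij}u_j\Big)-\tfrac12(n_ku,\Pi_av)_{\Gamma_a}.
\end{equation}
The obstacle to removing it by a skew-symmetric term is its symmetric part on
$\mcP_q\times\mcP_q$, which we now compute.

For a face $F$ normal to $e_k$, with lower cube $Q^-$ and upper cube $Q^+$,
define the symmetric forms on $\mcP_q$
\begin{equation}
\phi_F(u,v)=\sum_{\substack{i\in X\cap Q^-\\ j\in X\cap Q^+}}
S^{0,k}_{ij}(u_iv_j+u_jv_i),\qquad
\mcE_F(u,v)=\int_\Omega\theta_Fuv-\phi_F(u,v).
\end{equation}
If $F$ is a face of an exterior cube, then $\mcE_F=0$. If $F$ is a face of an
interior cube, then $\theta_F$ is supported in $\Omega$ and all nodes coupled
across $F$ are active. Using (\ref{eq:Lambda}) in the tangential variables we
then get
\begin{equation}\label{eq:interiorface}
\mcE_F(u,v)=\sum_\ell w_\ell
\big(\Lambda(u_\ell v_\ell)-\phi(u_\ell,v_\ell)\big).
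\end{equation}
Here $\ell$ runs over the lines of nodes that cross $F$, at points $x_\ell$, and
$u_\ell(t)=u(x_\ell+hte_k)$. The weights
$w_\ell=h^{d-1}\prod_{l\ne k}\omega_{i_l}$ have sum $H^{d-1}$.

Let $\mcE[G,G']$ be the sum of the $\mcE_F$ with $Q^-\subset G$ and
$Q^+\subset G'$, let $G_0$ be the union of the free cubes, and put
\begin{align}
\mcE_{ab}(u,v)&=\big(\mcE[a,b]-\mcE[b,a]\big)(u,v)
+\int_{\Gamma_b}\psi_an_kuv-\int_{\Gamma_a}\psi_bn_kuv,\\
\mcE_{a0}&=\mcE[a,G_0]-\mcE[G_0,a].
\end{align}
These forms are symmetric, $\mcE_{ab}=-\mcE_{ba}$, and $\mcE_{ab}=0$ unless $a$
and $b$ touch. By (\ref{eq:interiorface}), $\mcE_{a0}=0$ if $q$ is admissible.
The basic identity is
\begin{equation}\label{eq:balance}
r_a(u;v)+r_a(v;u)=\sum_b\mcE_{ab}(u,v)+\mcE_{a0}(u,v),\qquad u,v\in\mcP_q.
\end{equation}

\paragraph{Verification of (\ref{eq:balance}).}
Since $\Pi_a$ reproduces $\mcP_q$, the left hand side equals
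\[
\sum_{i\in X_a}w_i\partial_k(uv)(x_i)
-\sum_{i\in X_a,\,j\in X}S^{0,k}_{ij}(u_iv_j+u_jv_i)
-\int_{\Gamma_a}n_kuv=I-II-III.
\]
By (\ref{eq:weights}), integration by parts, and (\ref{eq:psi}),
\[
I=\sum_b\int_{\Gamma_b}\psi_an_kuv
+\sum_{Q\subset a}\int_\Omega(\theta_{F^+}-\theta_{F^-})uv.
\]
In $II$ the pairs of nodes in the same cube cancel by skew-symmetry. As $M$
exceeds the bandwidth, the other pairs lie in cubes that share a face normal to
$e_k$. Hence $II=\sum_{Q\subset a}(\phi_{F^+}-\phi_{F^-})(u,v)$. Only boundary
cubes have $\psi_Q\ne0$ on $\Gamma$, so
$III=\sum_b\int_{\Gamma_a}\psi_bn_kuv$. Sorting the faces according to the cube
on their other side gives (\ref{eq:balance}).\hfill$\square$

\paragraph{Bilinear Forms.}
For $u,v\in V_h$ the correction is
\begin{align}\label{eq:correction}
c_k(u,v)&=\sum_a\Big(r_a(\Pi_au;v-\tfrac12\Pi_av)
-r_a(\Pi_av;u-\tfrac12\Pi_au)\Big)
+\tfrac12\sum_{a,b}\mcE_{ab}(\Pi_bu,\Pi_av).
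\end{align}
We set $s_k=s_k^0+c_k$ and define the operators $D_k$ and $L_h$ by
\begin{align}
(D_ku,v)_h&=s_k(u,v)+\tfrac12(n_kTu,Tv)_\Gamma,\label{eq:D}\\
(L_hu,v)_h&=\sum_k(A_kD_ku,v)_h+\tfrac12((B-A_n)Tu,Tv)_\Gamma.\label{eq:L}
\end{align}

\paragraph{The Method.}
For (\ref{eq:pde})--(\ref{eq:bc}) we seek $u_h(t)$, equal to $u$ at the nodes
when $t=0$, such that for all grid functions $v$
\begin{equation}\label{eq:method}
(\partial_tu_h+L_hu_h,v)_h=(f,v)_h+\tfrac12(g,Tv)_\Gamma.
\end{equation}

\paragraph{Formulation for the Euler Equations.}
Write $s_k(u,v)=\sum v_iS^k_{ij}u_j$ and $Tv=\sum_iT_iv_i$, with functions $T_i$
on $\Gamma$. We use flux differencing \cite{FC}, with the boundary terms of
Chan \cite{Ch}:
\begin{align}\label{eq:N}
N(z;y)&=\sum_k\sum_{i,j}S^k_{ij}(y_i-y_j)\cdot\sfF_k^\#(z_i,z_j)\\
&\quad+\sum_k\sum_i\int_\Gamma n_kT_i\,(y_i-Ty)\cdot\sfF_k^\#(z_i,Tz)
+\int_\Gamma Ty\cdot\sfF^*(Tz).\nonumber
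\end{align}
We seek nodal entropy variables $z_h(t)$, exact at $t=0$, such that for all $y$
\begin{equation}\label{eq:eulermethod}
(\partial_tu(z_h),y)_h+N(z_h;y)=0.
\end{equation}

\section{A Priori Error Estimates}

\subsection{The Energy Norm}\label{sec:norm}

Let $\|v\|_h^2=(v,v)_h$ and $\|v\|_a^2=\sum_{i\in X_a}w_i|v_i|^2$, and write
$|f|_a$ for the maximum norm on $B_a$. The first two are norms for $M\ge M_0$,
because (\ref{eq:weights}) has a unique solution and
\begin{equation}\label{eq:pi}
|\pi_a|_a\lesssim M^{-1}.
\end{equation}

\paragraph{Verification of (\ref{eq:pi}).}
All nodes of the root $Q$ of $a$ are active. For $f\in\mcP_{2q}$ the Riemann sum
$\sum_{i\in Q}w_i^0f_i^2$ differs from $\int_Qf^2$ by
$O(M^{-1}H^d|f|_a^2)$. By equivalence of norms on $\mcP_{2q}$, for $M\ge M_0$,
\begin{equation}\label{eq:equiv}
H^d|f|_a^2\lesssim\sum_{i\in X_a}w_i^0f_i^2.
\end{equation}
Equation (\ref{eq:weights}) reads
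\[
\sum_{i\in X_a}w_i^0\pi_a(x_i)f_i=\int_\Omega\psi_af-\sum_{i\in X_a}w_i^0f_i,
\]
and is uniquely solvable by (\ref{eq:equiv}). Split the right hand side into
contributions from the cells of $a$. A cell farther than a fixed multiple of $h$
from $\Gamma$ contributes zero, by (\ref{eq:cell}) if it lies inside $\Omega$
and trivially otherwise. There are $\lesssim M^{d-1}$ other cells, and each
contributes $O(h^d|f|_a)$. Taking $f=\pi_a$ gives
$H^d|\pi_a|_a\lesssim M^{d-1}h^d$.\hfill$\square$

\subsection{Inverse Inequalities}

Since $\|\Pi_av\|_a\le\|v\|_a$ and $|\Gamma_a|\lesssim H^{d-1}$, the estimates
(\ref{eq:pi}) and (\ref{eq:equiv}) yield
\begin{equation}\label{eq:inverse}
|\Pi_av|_a\lesssim H^{-d/2}\|v\|_a\lesssim\max_{X_a}|v|,\qquad
\|Tv\|_\Gamma\lesssim H^{-1/2}\|v\|_h.
\end{equation}

\subsection{Green's Formula and Continuity}

\begin{thm}\label{thm:green}
Let $\Omega$ be a bounded Lipschitz domain, let the background scheme satisfy
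(\ref{eq:order}), and let $q\ge0$. There are $M_0$ and $H_0>0$ such that the
following holds for $M\ge M_0$, $Mh\le H_0$, and every position of the grid.
\begin{enumerate}
\item[(a)] The weights are positive, $|w_i/w_i^0-1|\lesssim M^{-1}$, and
$(f,1)_h=\int_\Omega f$ for $f\in\mcP_{2q}$.
\item[(b)] For $u,v\in V_h$ and $k=1,\dots,d$,
\begin{equation}\label{eq:green}
(D_ku,v)_h+(u,D_kv)_h=(n_kTu,Tv)_\Gamma.
\end{equation}
\item[(c)] For $u,v\in V_h$,
\begin{equation}\label{eq:small}
|c_k(u,v)|\lesssim M^{-1/2}h^{-1}\|u\|_h\|v\|_h,\qquad
\|D_ku\|_h\lesssim h^{-1}\|u\|_h.
\end{equation}
\item[(d)] On free cubes $D_k$ is the background operator. On $X_a$ the values
of $D_ku$ depend only on the values of $u$ in $B_a$.
\item[(e)] For $u\in\mcP_q$ we have $Tu=u$. If $q$ is admissible, then also
$D_ku=\partial_ku$ at every active node.
\end{enumerate}
\end{thm}

\begin{proof}
Part (a) follows from (\ref{eq:pi}) and (\ref{eq:psi})--(\ref{eq:weights}).

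The first sum in (\ref{eq:correction}) is visibly skew-symmetric. So is the
second, since $\mcE_{ab}$ is a symmetric form and $\mcE_{ab}=-\mcE_{ba}$. Thus
$s_k$ is skew-symmetric, which gives (b).

For (c), let $u\in\mcP_q$. The bracket in (\ref{eq:defect}) equals
\[
w_i^0\pi_a(x_i)\partial_ku(x_i)
+\Big(w_i^0\partial_ku(x_i)-\sum_{\text{all }j}S^{0,k}_{ij}u_j\Big)
+\sum_{j\notin X}S^{0,k}_{ij}u_j.
\]
The first two terms are $O(h^dM^{-1}H^{-1}|u|_a)$, by (\ref{eq:pi}), by
(\ref{eq:order}) with $m\ge1$, and by the inverse estimate for polynomials on
$B_a$. The third is $O(h^{d-1}|u|_a)$ and vanishes except at
$\lesssim M^{d-1}$ nodes. The Cauchy--Schwarz inequality, and
(\ref{eq:inverse}) for the boundary term, give
\[
|r_a(u;v)|\lesssim(M^{-2}+M^{-1/2}+M^{-1})h^{-1}H^{d/2}|u|_a\|v\|_a.
\]
Directly from the definition we also have
$|\mcE_{ab}(u,v)|\lesssim H^{d-1}|u|_b|v|_a$. We insert these bounds in
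(\ref{eq:correction}), use (\ref{eq:inverse}), and sum. This proves the first
estimate in (\ref{eq:small}). The second follows from (\ref{eq:D}) and
(\ref{eq:inverse}).

The form $r_a(u;v)$ involves $v$ only on $X_a$. Hence $c_k(u,v)$ and $Tv$ vanish
if $v$ is supported in free cubes, where the background stencil is complete. If
$v$ is supported in $X_a$, then $c_k(u,v)$ involves $u$ only on $a$ and on the
macro elements touching it. This proves (d).

Finally, let $u\in\mcP_q$ and let $v$ be supported in $X_a$. Then $\Pi_bu=u$ for
all $b$, so $Tu=u$, and (\ref{eq:balance}) gives
\begin{align*}
c_k(u,v)&=r_a(u;v)-\tfrac12r_a(u;\Pi_av)-\tfrac12r_a(\Pi_av;u)
+\tfrac12\sum_b\mcE_{ab}(u,\Pi_av)\\
&=r_a(u;v)-\tfrac12\mcE_{a0}(u,\Pi_av).
\end{align*}
By (\ref{eq:defect}) and (\ref{eq:D}) this means that
\begin{equation}\label{eq:polyerror}
(D_ku-\partial_ku,v)_h=-\tfrac12\mcE_{a0}(u,\Pi_av).
\end{equation}
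For admissible $q$ the right hand side is zero. On free cubes we use
(\ref{eq:order}) and $q\le m$. This proves (e).
\end{proof}

\begin{rem}
Every term of $c_k$ has an argument in $\mcP_q$. Applying the correction
therefore costs $O(1)$ operations per node of the macro elements, uniformly in
$M$, and these nodes are a fraction $O(H)$ of $X$. The geometry enters $D_k$
through a bounded number of integrals per macro element. They are computed once,
and we assume that they are exact.
\end{rem}

\subsection{Consistency}

Define
\begin{equation}\label{eq:tau}
\tau=h^m+h^{-1}H^{q+3/2}+
\begin{cases}0&\text{if $q$ is admissible,}\\
h^mH^{-m-1/2}&\text{otherwise.}\end{cases}
\end{equation}
For smooth $u$, with a constant that depends on its derivatives up to order
$\max(m,q)+1$,
\begin{equation}\label{eq:consistency}
\|D_ku-\partial_ku\|_h\lesssim\tau,\qquad
\|Tu-u\|_{L^\infty(\Gamma)}\lesssim H^{q+1}.
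\end{equation}

\paragraph{Verification of (\ref{eq:consistency}).}
On free cubes the error in $D_ku$ is $O(h^m)$. Let $u_a\in\mcP_q$ be the Taylor
polynomial of $u$ at the center of $B_a$. Then
$|u-u_a|_a+H|\nabla(u-u_a)|_a\lesssim H^{q+1}$, and the second estimate follows
from (\ref{eq:inverse}). Theorem \ref{thm:green}(c),(d) gives
\[
\|(D_k-\partial_k)(u-u_a)\|_a\lesssim h^{-1}H^{q+1+d/2}.
\]
If $q$ is admissible, then $(D_k-\partial_k)u_a=0$. Otherwise we expand the one
dimensional polynomials in (\ref{eq:interiorface}) in monomials. The coefficient
of $t^j$ in $(u_a)_\ell$ is $O(h^j)$, hence $O(M^{-j})$. That of $t^l$ in
$(\Pi_av)_\ell$ is $O(M^{-l}|\Pi_av|_a)$. By (\ref{eq:fluxorder}) only the terms
with $j+l\ge m$ contribute, so
\[
|\mcE_{a0}(u_a,\Pi_av)|\lesssim H^{d-1}M^{-m}|\Pi_av|_a.
\]
Now (\ref{eq:polyerror}) and (\ref{eq:inverse}) give
$\|(D_k-\partial_k)u_a\|_a\lesssim H^{d/2-1}M^{-m}$. Summing the squares over
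the $\lesssim H^{1-d}$ macro elements completes the proof.\hfill$\square$

\medskip
Two choices of the parameters are of interest.
\begin{itemize}
\item \emph{Thin layer.} The number $M$ is fixed and $q$ is admissible. Then
$\tau\lesssim h^{\min(m,q+1/2)}$.
\item \emph{Wide layer.} We take $H\sim h^\alpha$ with $0<\alpha<1$, and $q$ with
$\alpha(q+3/2)\ge m+1$. Then $\tau\lesssim h^{m-\alpha(m+1/2)}$, so every order
below $m$ is attained. Moreover $M\to\infty$ and $H\to0$, so that the relative
size and the relative cost of the correction both tend to zero.
\end{itemize}

\subsection{Error Estimates}

In the error estimates the constants depend on the exact solution and on the
final time $t_*$.

\begin{thm}\label{thm:linear}
For every grid function $v$,
\begin{equation}\label{eq:energy}
(L_hv,v)_h=\tfrac12(BTv,Tv)_\Gamma\ge0.
\end{equation}
Thus for $f=g=0$ the energy $\|u_h\|_h^2$ does not increase, and it is conserved
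if $B$ is skew-symmetric. If (\ref{eq:pde})--(\ref{eq:bc}) has a solution $u$
that is smooth on $\overline\Omega\times[0,t_*]$, then
\begin{equation}
\max_{0\le t\le t_*}\|u(t)-u_h(t)\|_h\lesssim\tau.
\end{equation}
\end{thm}

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c||c|}
\hline
Background scheme&$m$&admissible $q$&order\\
\hline
Discontinuous elements, Gauss nodes, central flux&$p$&$p$&$p$\\
Continuous elements, Gauss--Lobatto lumping&$p$&$p-1$&$p-1/2$\\
Centered differences&$2p$&$p-1$&$p-1/2$\\
\hline
\end{tabular}
\caption{The order of convergence given by Theorem \ref{thm:linear} for a thin
layer. In the first two rows $p$ is the degree of the elements. A wide layer
gives every order below $m$.}
\label{table}
\end{table}

\begin{proof}
By (\ref{eq:D}) and (\ref{eq:L}),
\begin{equation}\label{eq:split}
(L_hu,v)_h=\sum_ks_k(A_ku,v)+\tfrac12(BTu,Tv)_\Gamma.
\end{equation}
The sum is skew-symmetric, which proves (\ref{eq:energy}). The error $e=u-u_h$
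vanishes at $t=0$ and satisfies
\begin{equation}\label{eq:erroreq}
(\partial_te+L_he,v)_h=\sum_k(A_k(D_ku-\partial_ku),v)_h
+\tfrac12((B-A_n)(Tu-u),Tv)_\Gamma.
\end{equation}
By (\ref{eq:consistency}), (\ref{eq:inverse}), and $H^{q+1/2}\le\tau$, the right
hand side is $O(\tau\|v\|_h)$. We take $v=e$ and integrate in time.
\end{proof}

We turn to explicit time stepping. On the full grid, with weights $w_i^0$, the
background discretization of $\sum_kA_k\partial_k$ is skew-adjoint. Its norm is
$\lambda_0/h$, where $\lambda_0$ is independent of $h$. The classical
Runge--Kutta method has stability polynomial $\mcR(\zeta)=\sum_{l=0}^4\zeta^l/l!$,
and on the full grid it is stable exactly when
$\lambda_0\Delta t/h\le2\sqrt2$.

\begin{thm}\label{thm:rk}
For every $\lambda<2\sqrt2$ there is $M_1$, independent of $h$ and of the
position of the grid, such that $M\ge M_1$ and $\lambda_0\Delta t/h\le\lambda$
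imply
\begin{equation}\label{eq:rk}
\|\mcR(-\Delta tL_h)^jv\|_h\le(1+\sqrt2)\|v\|_h,\qquad j\ge0.
\end{equation}
If $u$ is a smooth solution with $f=g=0$, then for $j\Delta t\le t_*$
\begin{equation}
\|u(j\Delta t)-\mcR(-\Delta tL_h)^ju(0)\|_h\lesssim\tau+\Delta t^4.
\end{equation}
\end{thm}

\begin{proof}
We argue with the numerical range, as in \cite{Ta23}. Let $v$ be complex with
$\|v\|_h=1$, and consider (\ref{eq:split}) for the pair $(v,\bar v)$. Extending
$v$ by zero shows that $\sum_ks_k^0(A_kv,\bar v)$ is imaginary with modulus at
most
\[
\lambda_0h^{-1}\sum_iw_i^0|v_i|^2\le\lambda_0h^{-1}(1+CM^{-1}).
\]
The correction is imaginary and $O(M^{-1/2}h^{-1})$ by (\ref{eq:small}). The
boundary term has nonnegative real part and is $O(M^{-1}h^{-1})$ by
(\ref{eq:inverse}). Hence the numerical range of $-\Delta tL_h$ lies in the
rectangle
\begin{equation}\label{eq:rectangle}
-CM^{-1}\le\operatorname{Re}\zeta\le0,\qquad
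|\operatorname{Im}\zeta|\le\lambda+CM^{-1/2}.
\end{equation}
We have $|\mcR(\mathrm iy)|^2=1-y^6(8-y^2)/576<1$ for $0<|y|<2\sqrt2$, and
$\partial_x|\mcR(x+\mathrm iy)|^2>0$ near the origin. By compactness
$|\mcR|\le1$ on (\ref{eq:rectangle}) when $M$ is large. The theorem of Crouzeix
and Palencia \cite{CP} states that the norm of a polynomial of a Hilbert space
operator is at most $1+\sqrt2$ times the supremum of its modulus on the
numerical range. Applied to $\mcR^j$ it gives (\ref{eq:rk}).

Each $\partial_t^lu$ is again a smooth solution with zero data. The bound for
the right hand side of (\ref{eq:erroreq}) therefore gives
$\|L_h\partial_t^lu+\partial_t^{l+1}u\|_h\lesssim\tau$. Since $\Delta tL_h$ is
uniformly bounded, induction yields
$(-\Delta tL_h)^lu=\Delta t^l\partial_t^lu+O(\Delta t\,\tau)$ for $l\le4$. The
error in one step is thus $O(\Delta t(\tau+\Delta t^4))$, and we sum these
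errors using (\ref{eq:rk}).
\end{proof}

\begin{thm}\label{thm:euler}
Consider a thin layer. Every solution of (\ref{eq:eulermethod}) conserves the
total mass $(\varrho,1)_h$, energy $(E,1)_h$, and entropy $(\eta,1)_h$. Suppose
that (\ref{eq:euler}) has a smooth solution $u$ on
$\overline\Omega\times[0,t_*]$ with $\varrho,P>0$, and that
$\mu=\min(m,q+1/2)>d/2$. Then for small $h$ the discrete solution exists on
$[0,t_*]$, with positive density and pressure, and
\begin{equation}
\max_{0\le t\le t_*}\|u(t)-u(z_h(t))\|_h\lesssim h^\mu.
\end{equation}
\end{thm}

\begin{proof}
As $M$ is fixed, Theorem \ref{thm:green} and (\ref{eq:inverse}) give
$|S^k_{ij}|\lesssim h^{d-1}$ and $|T_i|\lesssim1$. Moreover $S^k_{ij}=0$ unless
$|x_i-x_j|\lesssim h$, and $T_i$ is supported within distance $O(h)$ of $x_i$.

\medskip\noindent\textbf{Conservation.}
Exactness for constants means that
\[
\sum_iT_i=1,\qquad\sum_jS^k_{ij}=-\tfrac12\int_\Gamma n_kT_i.
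\]
For constant $y$ we get $N(z;y)=y\cdot\int_\Gamma\sfF^*(Tz)$, so mass and energy
are conserved. For $y=z$, by (\ref{eq:tadmor}), the three terms of (\ref{eq:N})
are the sums over $k$ of
\[
-\int_\Gamma n_k\sum_iT_i\Psi_k(z_i),\qquad
\int_\Gamma n_k\Big(\sum_iT_i\Psi_k(z_i)-\Psi_k(Tz)\Big),\qquad
\int_\Gamma n_k\Psi_k(Tz).
\]
Hence $N(z;z)=0$, which is conservation of entropy.

\medskip\noindent\textbf{Truncation error.}
Let $Z$ be the entropy variables of the exact solution and define $\sigma$ by
$(\sigma,y)_h=(\partial_tu(Z),y)_h+N(Z;y)$. The coefficient of $y_i$ in $N(Z;y)$
is
\begin{align}\label{eq:coefficient}
&\sum_k\Big(2\sum_jS^k_{ij}\sfF^\#_k(Z_i,Z_j)
+\int_\Gamma n_kT_i\sfF^\#_k(Z_i,TZ)\Big)\\
&\qquad+\int_\Gamma T_i\Big(\sfF^*(TZ)-\sum_{k,j}n_kT_j\sfF^\#_k(Z_j,TZ)\Big).
\nonumber
\end{align}
The operator $T$ reproduces smooth functions up to $O(h^{q+1})$, and
$\sfF^*(Z)=\sum_kn_k\sfF_k(Z)$ on $\Gamma$ because $V\cdot n=0$. The second line
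of (\ref{eq:coefficient}) is therefore $O(h^{d+q})$. For the same reason the
first line equals $2w_i\sum_k(D_kG_k)_i+O(h^{d+q})$, where
$G_k(x)=\sfF_k^\#(Z_i,Z(x))$. Both error terms are absent on free cubes. The
symmetry of $\sfF_k^\#$ gives
$2\partial_kG_k(x_i)=\partial_k[\sfF_k(Z)](x_i)$. By Theorem
\ref{thm:green}(d),(e) and Taylor's formula, $\sigma_i=O(h^q)$ on the macro
elements and $\sigma_i=O(h^m)$ elsewhere. Hence $\|\sigma\|_h\lesssim h^\mu$.

\medskip\noindent\textbf{Relative entropy.}
We use the method of Dafermos \cite{Da}. Choose $\delta>0$, independent of $h$,
such that for small $h$ the condition $\max_i|z_i-Z_i|\le\delta$ keeps all values
of $z$ and $Tz$ in a fixed compact set of physical states. As long as $z_h$
satisfies this condition,
\[
\mathcal H=\big(\eta(z_h)-\eta(Z)-Z\cdot(u(z_h)-u(Z)),1\big)_h
\]
is comparable to $\|z_h-Z\|_h^2$. Differentiation gives $\mathcal H'=J(z_h)$,
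where
\[
J(z)=-N(z;z-Z)-(\partial_tZ,u(z)-u(Z))_h.
\]
From this expression $J(Z)=0$ and, since $u'(Z)$ is symmetric,
$J'(Z)y=-(\sigma,y)_h$.

To bound the second derivative we use $N(z;z)=0$ and replace $-N(z;z-Z)$ by
$N(z;Z)$. In the first two terms of $N(z;Z)$ the factors $Z_i-Z_j$ and $Z_i-TZ$
are $O(h)$ wherever they occur. The integrand of the third term is $P(Tz)$ times
the normal momentum component of $TZ$. That component is $O(h)$, because it
vanishes for $Z$. It follows that
\[
|J''(z)(y,y)|\lesssim\|y\|_h^2+h\|Ty\|_\Gamma^2\lesssim\|y\|_h^2
\qquad\text{if }\max_i|z_i-Z_i|\le\delta.
\]
Taylor's formula yields $\mathcal H'\lesssim h^{2\mu}+\mathcal H$, and Gronwall's
lemma gives $\|z_h-Z\|_h\lesssim h^\mu$. Consequently
$\max_i|z_{h,i}-Z_i|\lesssim h^{\mu-d/2}$, which is less than $\delta/2$ for
small $h$. The solution therefore continues up to $t_*$ and satisfies the
estimate.
\end{proof}

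\section{An Order Barrier}

We now show that the restriction $2q<m$ for centered differences is shared by
all energy stable closures of width $O(h)$. Let the background scheme have one
node per cell and order exactly $m=2q$, $q\ge1$. Its difference operators
satisfy
\begin{equation}\label{eq:expansion}
D_k^0u=\partial_ku+c_*h^m\partial_k^{m+1}u
+O\big(h^{m+1}\|\nabla^{m+2}u\|_{L^\infty}\big),\qquad c_*\ne0.
\end{equation}
Consider the equation $\partial_tu+\beta\cdot\nabla u=0$ with constant $\beta$
and zero inflow data, and put $L^0=\sum_k\beta_kD_k^0$. A \emph{closure of degree
$q$} is a scheme $\partial_tv+Lv=0$ on $X$ together with an energy $v^TWv$,
where $W$ is symmetric, such that for a constant $C_1$ independent of $h$:
\begin{itemize}
\item[(i)] $|W_{ij}|\le C_1h^d$ and $|L_{ij}|\le C_1h^{-1}$, and both vanish if
$|x_i-x_j|>C_1h$.
\item[(ii)] If $\operatorname{dist}(x_i,\Gamma)>C_1h$, then row $i$ of $W$ is that
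of $h^dI$ and row $i$ of $L$ is that of $L^0$.
\item[(iii)] For $u\in\mcP_q$ and $i\in X$, with $\sup\emptyset=0$,
\[
|(Lu)_i-\beta\cdot\nabla u(x_i)|\le
C_1h^{-1}\sup\{|u(x)|:x\in\Gamma,\ |x-x_i|\le C_1h\}.
\]
\end{itemize}
Condition (iii) allows the scheme to use boundary values of $u$, imposed either
weakly or by extrapolation. For an admissible degree and $B=|\beta\cdot n|$, our
thin layer method has properties (i)--(iii) and satisfies $v^TWLv\ge0$.

\begin{thm}\label{thm:barrier}
Let $d\ge2$, let $\Omega$ be a bounded $C^1$ domain, and let $\beta$ have two
nonzero components of different modulus. For every closure of degree $q=m/2$
there is $c>0$ such that, for all small $h$, some $v\ne0$ satisfies
\begin{equation}
v^TWLv\le-c\,h^{d-1}\sum_iv_i^2.
\end{equation}
If $W$ is positive definite, the energy of the solution with initial value $v$
thus grows initially at a relative rate $\gtrsim h^{-1}$.
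\end{thm}

\begin{proof}
Let $\beta_k$ and $\beta_l$ be the two components, and let $n$ be a unit vector
parallel to $\beta_le_k-\beta_ke_l$. Then $\beta\cdot n=0$, while
$\sum_j\beta_jn_j^{m+1}$ is a nonzero multiple of
$\beta_k\beta_l(\beta_l^m-\beta_k^m)$. Since $m+1$ is odd we can choose the sign
of $n$ so that
\[
b_*=(-1)^qc_*\sum_j\beta_jn_j^{m+1}<0.
\]
At a point of $\overline\Omega$ where $n\cdot x$ is maximal the exterior normal
is $n$. We move the origin there and rescale so that the mesh size is one. With
$y=n\cdot x$ we set
\[
v(x)=y^q\chi(x/K).
\]
Here $\chi$ is smooth, supported in the unit ball, and $\chi(0)=1$, and $K$ is a
large number. The constants below are independent of $K$. In the ball of radius
$3K$ the rescaled boundary lies in $\{|y|\le\varepsilon_h\}$, where
$\varepsilon_h\to0$ as $h\to0$ for fixed $K$. Let
$\Sigma=\{|y|\le C_2,\ |x|\le2K\}$ with $C_2=C_0+C_1+2$. It contains
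$O(K^{d-1})$ nodes.

\medskip\noindent\textbf{The closure contributes little.}
Within a bounded distance of a point $x'\in\Sigma$, the function $v$ and each of
its derivatives differ by $O(K^{-1})$ from those of the polynomial
$u=\chi(x'/K)y^q$. This polynomial satisfies $L^0u=\beta\cdot\nabla u=0$ and is
$O(\varepsilon_h)$ on the nearby part of $\Gamma$. Hence on $\Sigma$ the function
$v$ is $O(1)$ and $L^0v$ is $O(K^{-1})$, together with their derivatives. By (i)
and (iii), $Wv=O(1)$ and $Lv=O(K^{-1}+\varepsilon_h)$ at the active nodes of
$\Sigma$.

Let $\zeta(y)$ be smooth, equal to one for $y\le-1$ and to zero for $y\ge0$, and
put $f=\zeta\,vL^0v$. Using (ii) at the nodes with $y<-C_2$ we obtain
\begin{equation}\label{eq:barrier1}
v^TWLv=\sum_{\text{all }i}f(x_i)+O(K^{d-2}+\varepsilon_hK^{d-1}).
\end{equation}

\medskip\noindent\textbf{The sum is close to an integral.}
By Poisson summation, the sum differs from $\int f$ by
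$O(\|\nabla^rf\|_{L^1})$ for any integer $r>d$. We take $r=d+2q+1$. On $\Sigma$
we have $|\nabla^rf|\lesssim K^{-1}$. Elsewhere $|\nabla^jv|\lesssim K^{q-j}$
gives $|\nabla^rf|\lesssim K^{2q-1-r}$. The difference is therefore
$O(K^{d-2})$. Replacing $\zeta$ by the indicator of $\{y<0\}$ costs another
$O(K^{d-2})$, and so does the remainder in (\ref{eq:expansion}). Thus
\begin{equation}\label{eq:barrier2}
\sum_{\text{all }i}f(x_i)=\int_{y<0}v\,\beta\cdot\nabla v
+c_*\sum_j\beta_j\int_{y<0}v\,\partial_j^{2q+1}v+O(K^{d-2}).
\end{equation}

\medskip\noindent\textbf{Conclusion of the proof.}
The first integral vanishes because $\beta\cdot n=0$. The derivatives of $v$ of
order less than $q$ vanish on $\{y=0\}$, and there
$\partial_j^qv=q!\,n_j^q\chi(x/K)$. Integrating by parts $q$ times gives
\[
\int_{y<0}v\,\partial_j^{2q+1}v
=\frac{(-1)^q}2\int_{y<0}\partial_j\big[(\partial_j^qv)^2\big]
=\frac{(-1)^q}2(q!)^2n_j^{m+1}K^{d-1}\int_{y=0}\chi^2.
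\]
Together with (\ref{eq:barrier1}) and (\ref{eq:barrier2}) this yields
\[
v^TWLv=K^{d-1}\Big(\frac{(q!)^2b_*}2\int_{y=0}\chi^2
+O(K^{-1}+\varepsilon_h)\Big).
\]
We first fix $K$ large and then take $h$ small. The right hand side is then
bounded above by a negative constant, while $\sum_iv_i^2\lesssim K^{2q+d}$.
Undoing the scaling proves the estimate. The last assertion follows from
$v^TWv\lesssim h^d\sum_iv_i^2$.
\end{proof}

\begin{rem}
The number $b_*$ measures an energy flux that the interior scheme carries through
a plane tangent to the flow. It vanishes when $n$ is a coordinate direction,
which is why the obstruction is absent on intervals and boxes. The theorem
excludes energy estimates in local norms. It makes no statement about weaker
notions of stability.
\end{rem}

\section*{Appendix: Verification of Some Identities}

\paragraph{Identity (\ref{eq:fluxorder}).}
We compute with formal power series in $\xi$ and $\zeta$. Let $u=e^{\xi t}$ and
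$v=e^{\zeta t}$. The flux through the point $1$ is $e^{\xi+\zeta}\phi(u,v)$.
Subtracting the flux through $0$, and using skew-symmetry and (\ref{eq:order}),
we get
\[
(e^{\xi+\zeta}-1)\phi(u,v)=\sum_{c_i=0}\sum_js_{ij}(u_iv_j+u_jv_i)
=(\xi+\zeta)\sum_\nu\omega_\nu e^{(\xi+\zeta)t_\nu}+\cdots,
\]
where the omitted terms have degree greater than $m$. By (\ref{eq:Lambda}) the
term displayed on the right equals $(e^{\xi+\zeta}-1)\Lambda(uv)$. Since
$e^{\xi+\zeta}-1$ begins with terms of degree one, $\phi(u,v)-\Lambda(uv)$ has no
terms of degree less than $m$. Its coefficient of $\xi^j\zeta^l/(j!\,l!)$ is
$\phi(t^j,t^l)-\Lambda(t^{j+l})$, which proves the identity.

\paragraph{Admissible Degrees in Table \ref{table}.}
The last row follows from (\ref{eq:fluxorder}).

For discontinuous elements of degree $p$ with central flux, $(s_{ij})$ is the
matrix of the form
\[
\sum_{\text{cells}}\tfrac12\int(u'v-uv')
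+\sum_{\text{vertices}}\tfrac12(u^+v^--u^-v^+)
\]
in the Lagrange basis at the $p+1$ Gauss points. For $u\in\mcP_p$ the form
equals $\int u'v$, so (\ref{eq:order}) holds with $m=p$. For $u,v\in\mcP_p$ the
vertex term gives $\phi(u,v)=(uv)(0)$. The Gauss rule is exact on $\mcP_{2p}$,
so $\Lambda f=f(0)$ there. Thus $q=p$ is admissible.

For continuous elements with Lagrange basis $\varphi_i$ at the Gauss--Lobatto
points, $s_{ij}=\int\varphi_i\varphi_j'$. The rule is exact on $\mcP_{2p-1}$,
which gives (\ref{eq:order}) with $m=p$. Let $\hat\omega$ be its end weight on
$[0,1]$, and assign each vertex to the cell on its right. If $j$ is the vertex
at $0$ and $u\in\mcP_p$, then
\[
\sum_{c_i<0}s_{ij}u(t_i)=\int_{-1}^0(u-u(0)\varphi_j)\varphi_j'
=\tfrac12u(0)-\hat\omega u'(0).
\]
Hence $\phi(u,v)=(uv)(0)-\hat\omega(uv)'(0)$. The functional
$f\mapsto f(0)-\hat\omega f'(0)$ satisfies (\ref{eq:Lambda}) on $\mcP_{2p-1}$
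and so equals $\Lambda$ there. Thus $q=p-1$ is admissible.

\end{document}
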